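\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}

\title{Periodicity in the hermitian $K$-theory of stable infinity categories with duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

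\begin{document}

\maketitle

\begin{abstract}
We show that the hermitian $K$-theory of an $E_\infty$-ring $R$ is periodic in the shift of the duality if and only if a nonzero multiple of the sign representation is $R$-orientable. The minimal period is $8$ for $\ko$ and $\KO$, $16$ for $\tmf$, and a Radon-Hurwitz number for $\MO\langle k\rangle$. We also show that the periodicity of quadratic $L$-theory fails for stable infinity categories with duality. For $2$-primary $\pi$-finite spectra the quadratic $L$-groups have order at most $2$ in high degrees, while in nonpositive degrees Gauss sums map them onto the duals of the $2$-primary stable stems.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the dependence of hermitian $K$-theory on the shift of the duality. Spitzweck \cite{Sp} attaches real $K$-theory spectra $\KR(R,R[n])$, $n\in\Z$, to every $E_\infty$-ring $R$. For discrete $R$ they depend only on $n$ modulo $4$, and the symmetric and quadratic $L$-groups of perfect complexes are $4$-periodic \cite{Ra}.

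For ring spectra there are sufficient conditions. Let $\sigma$ be the sign representation of $C_2$. Calm\`es, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle \cite{I,II} show that an $R$-orientation of $n\sigma$ gives the period $2n$. This yields $8$ for $\ko$ and $16$ for $\tmf$, and likewise for the periodic versions. In a remark in \cite[\S 4.5]{II} they record that they cannot exclude a smaller period in any of these cases. The quadratic $L$-groups of every connective ring spectrum are $4$-periodic by the $\pi$-$\pi$-theorem of Weiss and Williams \cite{WW}, see \cite[\S 1.2]{III}. To our knowledge no stable $\infty$-category with duality was known whose quadratic $L$-groups are not periodic.

In section \ref{crit} we prove the converse to the orientation theorem: an arbitrary $E_\infty$-ring has a nonzero period only if a nonzero multiple of $\sigma$ is orientable. In sections \ref{min} and \ref{sko} we compute minimal periods. They are $8$ for $\ko$ and $\KO$ and $16$ for $\tmf$, which answers the question of \cite{II} for these rings, and every power $2^j$, $j\ge1$, occurs. The lower bound comes from the stable spherical fibrations over real projective spaces, together with the fact that algebraic $K$-theory raises the connectivity of a map by one.

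In the last section we show that the quadratic $L$-groups of $2$-primary $\pi$-finite spectra with Brown-Comenetz duality are not periodic. In fact every $2$-primary invariant of framed bordism is the Gauss sum of a class in these groups.

Some points remain open. For a general ring our criterion determines the minimal period only up to a factor of $2$, and we do not determine it for $\mathrm{TMF}$. For symmetric $L$-theory, periodicity means the existence of a unit in the graded ring; we do not exclude accidental isomorphisms between its groups. The statements about $\KR$ and about quadratic $L$-groups do exclude all abstract equivalences.

The geometric precursor of section \ref{min} is Hoekzema's theorem on the dimensions of manifolds with odd Euler characteristic \cite{Ho}. Our surgery arguments follow Ranicki and \cite[\S 1.3]{III}. The Gauss sums generalize Brown's construction of the Kervaire invariant \cite{Br}, see also \cite{HS}, and the example was suggested by the Anderson duality between quadratic and symmetric $L$-theory of $\Z$ in \cite{HLN}. Forms on $\pi$-finite spectra also occur in work on higher fusion categories announced by Johnson-Freyd and Reutter, which we do not use.

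\section{Recollections and preliminaries}

We write $\hom$ for mapping spectra. Actions of $C_2$ are homotopy actions unless we call a $C_2$-spectrum genuine.

Let $C$ be a stable $\infty$-category with duality $D$. The functor $B(X,Y)=\hom(X,DY)$ is symmetric, and we put
$$Q^s(X)=B(X,X)^{hC_2},\qquad Q^q(X)=B(X,X)_{hC_2}.$$
A symmetric, resp.\ quadratic, form of dimension $d$ on $X$ is an element $q$ of $\pi_dQ^s(X)$, resp.\ $\pi_dQ^q(X)$. The norm $Q^q\to Q^s$ assigns a symmetric form to a quadratic one. We call $(X,q)$ a Poincar\'e object if the adjoint $X\to\Sigma^{-d}DX$ is an equivalence. A map $Y\to X$ with a nullhomotopy of $q|_Y$ induces a map $X/Y\to\Sigma^{-d}DY$, and it is a Lagrangian if this map is an equivalence. The groups $L^s_d(C)$ and $L^q_d(C)$ are the monoids of Poincar\'e objects of dimension $d$ modulo those having a Lagrangian.

We use the following three results.

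\begin{enumerate}
\item[(A)] \emph{Surgery} \cite[\S 2.4]{II}. Given a Poincar\'e object $(X,q)$, a map $Y\to X$ and a nullhomotopy of $q|_Y$, the fiber of $X/Y\to\Sigma^{-d}DY$ is a Poincar\'e object with the same class as $X$.

\item[(B)] \emph{Real $K$-theory} \cite[\S 4, Appendix B]{II}. There is a genuine $C_2$-spectrum $\KR(C,D)$ whose underlying spectrum is $K(C)$ with the action given by $D$. The infinite loop space of its fixed points is the Grothendieck-Witt space of \cite{Sp}, and $\pi_0$ of it is generated by the symmetric Poincar\'e objects of dimension $0$. Moreover $\KR(C,\Sigma D)\simeq S^{1-\sigma}\otimes\KR(C,D)$.

\item[(C)] \emph{Localization} \cite[\S\S 1.1, 4.4]{II}. Let $C\to C'$ be a duality preserving Verdier quotient with kernel $\caT$, such that $Q^s$ on $C'$ is the left Kan extension of $Q^s$ on $C$. Then $L^s_d(C)\to L^s_d(C')\xrightarrow{\partial}L^s_{d-1}(\caT)$ is exact. If a form on $N\in C$ becomes Poincar\'e in $C'$, then $\partial$ of its class has the cofiber of $N\to\Sigma^{-d}DN$ as underlying object.
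\end{enumerate}

Let $R$ be an $E_\infty$-ring. We equip $\Perf(R)$ with $D=\hom_R(-,R)$ and write $\KR(R,R[n])=\KR(\Perf(R),\Sigma^nD)$. Forms over $R$ are always symmetric. Thus a form of dimension $d$ is an equivariant map $X\otimes_RX\to\Sigma^{-d}R$, with trivial action on the target. The tensor product makes $L_*(R)=L^s_*(\Perf(R))$ a graded ring.

Let $\chi(X)\in\pi_0R$ be the trace of the identity of $X$. It is additive in cofiber sequences and multiplicative. A Poincar\'e object satisfies $\chi(X)=(-1)^d\chi(X)$, and $\chi(X)=(1+(-1)^d)\chi(Y)$ if $Y$ is a Lagrangian. So $\chi$ induces a ring homomorphism $L_*(R)\to\pi_0R/2$.

\begin{definition}
An integer $d$ is a period of $R$ if $L_d(R)$ contains a unit of $L_*(R)$. We say that $n\sigma$ is $R$-orientable if $S^{n\sigma}\otimes R\simeq S^n\otimes R$ as $R$-modules with $C_2$-action.
\end{definition}

Orientability amounts to a Thom class in $R$-cohomology for $n$ times the tautological line bundle $\lambda$ over $\RP^\infty$.

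\begin{lemma}\label{ideal}
Let $d$ be even. If there is a class in $\pi_0(S^{d\sigma-d}\otimes R)^{hC_2}$ whose underlying element of $\pi_0R$ is a unit modulo $2$, then $d\sigma$ is $R$-orientable.
\end{lemma}

\begin{proof}
The underlying elements of all such classes form an ideal of $\pi_0R$. It contains $2$, which underlies the transfer of $1$. Hence it contains $1$. A class with underlying element $1$ is an equivariant equivalence $R\to S^{d\sigma-d}\otimes R$.
\end{proof}

\section{The periodicity criterion}\label{crit}

\begin{theorem}\label{criterion}
Let $R$ be an $E_\infty$-ring.
\begin{enumerate}
\item[i)] If $n\sigma$ is $R$-orientable, then $2n$ is a period of $R$, and the dualities $D$ and $\Sigma^{2n}D$ give equivalent $\infty$-categories with duality.
\item[ii)] If $d$ is an even period of $R$, then $d\sigma$ is $R$-orientable.
\end{enumerate}
In particular $R$ has a nonzero period if and only if a nonzero multiple of $\sigma$ is $R$-orientable.
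\end{theorem}

\begin{proof}
Part i) is from \cite{I,II}. For $X=\Sigma^{-n}R$ the orientation gives an equivariant equivalence $X\otimes_RX\simeq S^{-n-n\sigma}\otimes R\simeq\Sigma^{-2n}R$. So $X$ is a tensor invertible Poincar\'e object of dimension $2n$, and tensoring with it identifies the two dualities.

For ii) let $(X,q)$ represent a unit in $L_d(R)$. Then $\chi(X)$ is a unit modulo $2$. The adjoint of $q$ is an equivalence $DX\simeq\Sigma^dX$, and its tensor square is an equivariant equivalence $DX\otimes_RDX\simeq S^{d+d\sigma}\otimes X\otimes_RX$. Since $D$ is symmetric monoidal we obtain an equivariant composition
$$\Sigma^dR\xrightarrow{Dq}DX\otimes_RDX\simeq S^{d+d\sigma}\otimes X\otimes_RX\xrightarrow{q}S^{d\sigma}\otimes R .$$
Forget the action. As $q$ is symmetric, the first two maps compose to the copairing belonging to the perfect pairing $q$, up to sign. So the composition is $\pm\chi(X)$, and Lemma \ref{ideal} applies.

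The last claim follows since the periods form a subgroup of $\Z$.
\end{proof}

\begin{corollary}
For $h\ge1$ the $K(h)$-local sphere at the prime $2$ has no nonzero period.
\end{corollary}

\begin{proof}
Let $E$ be Morava $E$-theory and $\psi$ the action of the central element $3$ of the stabilizer group. It acts on $E^0(BC_2)=\pi_0E[[x]]/[2](x)$ by $x\mapsto[3](x)=x$, hence trivially. It multiplies the Thom class of $2k\sigma$, normalized to restrict to $1$, by $([3](x)/3x)^k$. An orientation over the $K(h)$-local sphere gives a Thom class fixed by $\psi$, so this factor equals $1$. Then $3^k=1$ in the nonzero torsion free ring $E^0(BC_2)[x^{-1}]$, and $k=0$.
\end{proof}

\section{The minimal periods}\label{min}

Let $\varphi(k)$ be the number of integers $0<s\le k$ with $s\equiv0,1,2,4$ modulo $8$. By Adams \cite[Example 6.3]{Ad}, the class $\lambda-1$ has order $2^{\varphi(k)}$ over $\RP^k$, both as a stable vector bundle and as a stable spherical fibration. Let $\MO\langle k\rangle$ be the Thom spectrum of the $(k-1)$-connected cover $BO\langle k\rangle$ of $BO$. We take $k\ge2$ and $k\equiv0,1,2,4$ modulo $8$.

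\begin{theorem}\label{periods}
Let $R$ and $p$ be as in the following table.
$$\begin{array}{c|ccccc}
R&\KU&\Z,\ \ku,\ \mathrm{MU}&\ko,\ \KO&\tmf&\MO\langle k\rangle\\ \hline
p&2&4&8&16&2^{\varphi(k)}
\end{array}$$
For an integer $d$ the following are equivalent.
\begin{enumerate}
\item[i)] $p$ divides $d$.
\item[ii)] $d$ is a period of $R$.
\item[iii)] $\KR(R,R[d])\simeq\KR(R,R)$ as genuine $C_2$-spectra.
\item[iv)] There is a Poincar\'e object $X$ of dimension $d$ over $R$ with $\chi(X)$ odd.
\end{enumerate}
\end{theorem}

\begin{proof}
The bundle $2^{\varphi(k-1)}(\lambda-1)$ is trivial over $\RP^{k-1}$. So its classifying map factors through $\RP^\infty/\RP^{k-1}$ and lifts to $BO\langle k\rangle$. As $\varphi(k)=\varphi(k-1)+1$, the representation $(p/2)\sigma$ is orientable for $\MO\langle k\rangle$. The same holds for $\Z$, $\ku$ and $\mathrm{MU}$ by the complex orientation, for $\ko$ and $\KO$ by the spin orientation, and for $\tmf$ by the string orientation \cite{AHR}. In these cases Theorem \ref{criterion} shows that i) implies ii) and iii). For $\KU$ the Bott class is an invertible form of dimension $2$ on the unit, with the same effect.

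Clearly ii) implies iv). In all cases $\chi\colon K_0(R)\to\Z$ is bijective. This is clear for connective $R$, and for $\KU$ and $\KO$ see \cite{BM} and Lemma \ref{verdier}. The forgetful map $\pi_0\KR(R,R)^{C_2}\to K_0(R)$ is surjective. So by (B), condition iii) implies iv) for $-d$.

It remains to see that iv) implies i). For $\KU$ this follows from $\chi(X)=(-1)^d\chi(X)$, and for $\KO$ it is Proposition \ref{KO}. The unit maps of $\Z$, $\ku$ and $\mathrm{MU}$ are $1$-connected, and those of $\ko$, $\tmf$ and $\MO\langle k\rangle$ are $3$-, $7$- and $(k-1)$-connected. So the next Proposition covers the other cases.
\end{proof}

Here a map is $m$-connected if it is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$.

\begin{proposition}\label{conn}
Let $R$ be an $E_\infty$-ring whose unit $\bS\to R$ is $m$-connected, $m\ge1$. If $X$ is a Poincar\'e object of dimension $d$ over $R$ and $\chi(X)$ is odd, then $2^{\varphi(m+1)}$ divides $d$.
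\end{proposition}

We need an equivariant form of Waldhausen's splitting of $K(\bS)$.

\begin{lemma}\label{retr}
The unit $\bS\to K(\bS)$ has a $C_2$-equivariant retraction, where $C_2$ acts trivially on $\bS$ and by the duality on $K(\bS)$.
\end{lemma}

\begin{proof}
For a space $Z$ take the colimit of the constant $Z$-indexed diagram with value $\Perf(\bS)$ in stable $\infty$-categories with duality. The colimit is computed on underlying stable $\infty$-categories, so its $K$-theory is Waldhausen's $A(Z)$. In this way $A$ becomes a functor to spectra with $C_2$-action. Let $\tilde A$ be the reduced functor on pointed spaces. We obtain equivariant maps
$$\bS\to K(\bS)=\tilde A(S^0)\to\colim_j\Omega^j\tilde A(S^j),$$
the first one because $\bS$ is a Poincar\'e object. By Waldhausen's theorem on the stabilization of $A$-theory \cite{W2} the composition is an equivalence of underlying spectra. Hence it is an equivariant equivalence.
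\end{proof}

\begin{proof}[Proof of Proposition \ref{conn}]
Since $\pi_0R=\Z$ and $\chi(X)=(-1)^d\chi(X)$, the integer $d$ is even. The equivariant map $K(\bS)\to K(R)$ is $(m+1)$-connected by \cite[Proposition 1.1]{W1}. Together with Lemma \ref{retr} this gives an equivariant map
$$K(R)\to\tau_{\le m}K(R)\simeq\tau_{\le m}K(\bS)\to\tau_{\le m}\bS$$
which is $\chi$ on $\pi_0$. By (B) the Poincar\'e object $X$ defines a class in $\pi_0(S^{d\sigma-d}\otimes K(R))^{hC_2}$ with underlying element $\pm[X]$. Its image has odd underlying element, so $d\sigma$ is $\tau_{\le m}\bS$-orientable by Lemma \ref{ideal}.

Let $T$ be the Thom spectrum of $d(\lambda-1)$ over $\RP^{m+1}$. We have found a map $T\to\tau_{\le m}\bS$ of degree one on the bottom cell. The cells of $T$ have dimension at most $m+1$, and $\Sigma\tau_{\ge m+1}\bS$ has no homotopy in these degrees. So the map lifts to $\bS$. This lift trivializes the spherical fibration of $d(\lambda-1)$ over $\RP^{m+1}$, and the claim follows from the theorem of Adams.
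\end{proof}

For smooth manifolds the following consequence is contained in \cite{Ho}.

\begin{corollary}
The dimension of a $(k-1)$-connected finite Poincar\'e complex $Z$ with odd Euler characteristic, $k\ge2$, is divisible by $2^{\varphi(k)}$.
\end{corollary}

\begin{proof}
Let $R$ be the Thom spectrum of the $(k-1)$-connected cover of the classifying space of stable spherical fibrations. Its unit is $(k-1)$-connected and $Z$ is $R$-oriented. So the cup product makes $R^Z$ a Poincar\'e object, to which Proposition \ref{conn} applies.
\end{proof}

\section{The case of $\KO$}\label{sko}

Inverting the Bott class can lower the period, as $\ku$ and $\KU$ show. For $\ko$ it does not.

\begin{proposition}\label{KO}
If $X$ is a Poincar\'e object of dimension $d$ over $\KO$ and $\chi(X)$ is odd, then $8$ divides $d$.
\end{proposition}

Let $b\in\pi_8\ko$ and $\beta\in\pi_2\ku$ be the Bott classes. By Wood's theorem $\ku$ is a $\ko$-module with two cells, in degrees $0$ and $2$. Let $\delta\colon\ku\to\Sigma^2\ko$ be the projection onto the top cell. The pairing $(x,y)\mapsto\delta(xy)$ is perfect, as one sees after applying $\Z\otimes_\ko-$. So $\hom_\ko(\ku,\ko)\simeq\Sigma^{-2}\ku$ as $\ku$-modules. It follows that $\Z=\ku/\beta$ is a perfect $\ko$-module with
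\begin{equation}\label{gor}
\hom_\ko(\Z,\ko)\simeq\Sigma^{-5}\Z .
\end{equation}

Let $\caT$ be the kernel of $\Perf(\ko)\to\Perf(\KO)$. As $\pi_*\ko$ is finite over $\Z[b]$ and $\Z$ is perfect, $\caT$ consists of the $\ko$-modules whose total homotopy is a finitely generated abelian group.

\begin{lemma}\label{verdier}
The functor $\Perf(\ko)\to\Perf(\KO)$ satisfies the assumptions of \emph{(C)}, and $K_0(\KO)=\Z$.
\end{lemma}

\begin{proof}
The category $\caT$ has a bounded $t$-structure, so $K_{-1}(\caT)=0$ by \cite{AGH}. Hence $K_0(\ko)\to K_0(\KO)$ is onto, and the dense subcategory $\Perf(\ko)/\caT$ is all of $\Perf(\KO)$. The map $\chi$ shows that $K_0(\KO)=\Z$.

The left Kan extension of $Q^s$ has the value $\colim_jQ^s(\Sigma^{8j}N)$ on $N[b^{-1}]$, the maps being induced by $b$. Consider the fiber sequence $Q^q(N)\to Q^s(N)\to B(N,N)^{tC_2}$. On the first term the colimit gives $Q^q(N[b^{-1}])$, since homotopy orbits commute with colimits. The third term is exact in $N$, so we may take $N=\ko$. Then $b$ acts on it by an element $\theta\in\pi_8\ko^{tC_2}$, the Tate-valued Frobenius of $b$, and we must show that $\ko^{tC_2}[\theta^{-1}]\to\KO^{tC_2}$ is an equivalence.

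By \cite[Lemma I.2.6]{NS} the target is $\ko^{tC_2}[b^{-1}]$, and it is nonzero because it maps to $\KU^{tC_2}\ne0$. By \cite{DM} and the orientation of $4\sigma$ we have $\pi_*\ko^{tC_2}=\Z_2[u^{\pm1}]$ with $|u|=4$. Both $\theta$ and $b$ map to units of $\KO^{tC_2}$, so they are nonzero. Both map to zero in $\F_2^{tC_2}$, so they are not units. Hence inverting either of them amounts to inverting $2$.
\end{proof}

\begin{lemma}\label{cyclic}
The group $L^s_3(\caT)$ is cyclic.
\end{lemma}

\begin{proof}
Write $D'=\Sigma^{-3}D$ and $H_iX=\pi_{i-4}X$. By (\ref{gor}), if $H_*X$ is a group $A$ concentrated in degree $i$, then $H_*D'X$ consists of $\Hom(A,\Z)$ in degree $-i$ and $\mathrm{Ext}(A,\Z)$ in degree $-i-1$.

Let $X$ be a Poincar\'e object of dimension $3$. Let $Y\to X$ be the cover with $H_iY=H_iX$ for $i>0$, with $H_0Y$ the torsion subgroup of $H_0X$, and with $H_iY=0$ for $i<0$. Then $H_iD'Y=0$ for $i\ge0$. So $\hom(Y,D'Y)$ has no homotopy in nonnegative degrees, and $\pi_3Q^s(Y)=0$. Surgery on $Y$ gives an object $X'$ with $H_iX'=0$ for $i>0$ and $H_0X'$ free. From $X'\simeq D'X'$ we get $H_iX'=0$ for $i<0$ as well.

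For such an object with $H_0X'=A$, the spectrum $\hom(X',D'X')$ is coconnective with $\pi_0=\Hom(A\otimes A,\Z)$. The group $C_2$ acts by $\epsilon$ times transposition, for a sign $\epsilon$ independent of $A$. So forms of dimension $3$ on $X'$ are $\epsilon$-symmetric forms on $A$, and Lagrangian summands of $A$ are Lagrangians in $\caT$. Thus $L^s_3(\caT)$ is a quotient of the Witt group of unimodular $\epsilon$-symmetric forms over $\Z$. That group is $\Z$ or $0$ \cite{MH}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{KO}]
The dimensions in which $\chi$ takes an odd value are closed under addition and include $\pm8$. So they form a subgroup of $\Z$, and it suffices to exclude $d=4$.

Consider the symmetric form of dimension $4$
$$\ku\otimes_\ko\ku\to\ku\xrightarrow{\beta^3}\Sigma^{-6}\ku\xrightarrow{\delta}\Sigma^{-4}\ko .$$
Its adjoint is $\beta^3\colon\ku\to\Sigma^{-6}\ku$. So it defines a class $P\in L_4(\KO)$ with underlying module $\KU$, and $\chi(\KU)=2$. The total homotopy of the cofiber of $\beta^3$ has rank $3$. The total rank modulo $2$ is a homomorphism $L^s_3(\caT)\to\Z/2$. Hence $\partial P=sg$ with $s$ odd, where $g$ is a generator of $L^s_3(\caT)$.

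Now let $X$ have dimension $4$ and write $\partial X=tg$. By (C) the class $sX-tP$ comes from $L_4(\ko)$. So $s\chi(X)-2t$ is even by Proposition \ref{conn}, and $\chi(X)$ is even.
\end{proof}

\section{Quadratic forms on $\pi$-finite spectra}\label{fin}

Let $I$ be the $2$-primary Brown-Comenetz spectrum and $X^*=\hom(X,I)$, so that $\pi_iX^*=\Hom(\pi_{-i}X,\Z/2^\infty)$. Let $\caF$ be the stable $\infty$-category of spectra whose total homotopy is a finite $2$-group. It is the category of perfect modules over the endomorphism ring of $H\F_2$. We give it the duality $DX=X^*$, with $B(X,Y)=(X\otimes Y)^*$.

\begin{theorem}\label{quad}
\begin{enumerate}
\item[i)] $L^q_n(\caF)$ is zero for odd $n\ge1$ and is $\Z/2$ for even $n\ge4$.
\item[ii)] For every $n\ge0$, Gauss sums define a surjection
$$L^q_{-n}(\caF)\to\Hom(\pi_n\bS,\Z/2^\infty).$$
\end{enumerate}
In particular $L^q_0(\caF)$ is infinite, and the groups $L^q_*(\caF)$ are not periodic with any period.
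\end{theorem}

The two parts are proved after the next two Lemmas. The main input is the Segal conjecture for smash squares: for bounded below $X$ the Tate diagonal $X\to(X\otimes X)^{tC_2}$ is a $2$-completion \cite[Theorem III.1.7]{NS}.

\begin{lemma}\label{seg}
For $X\in\caF$ there is a natural fiber sequence
$$X^*\xrightarrow{\iota}Q^q(X)\to Q^s(X).$$
Every $q\in\pi_0Q^q(X)$ defines a function $q\colon\pi_0X\to\Z/2^\infty$, additively in $q$ and naturally in $X$, with the following properties.
\begin{enumerate}
\item[a)] $q(x+y)-q(x)-q(y)$ is the underlying bilinear form of $q$.
\item[b)] If $q$ is the image of $w\in\pi_0B(X,X)$, then $q(x)=w(x,x)$.
\item[c)] If $q=\iota(\ell)$, then $q(x)=\ell(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=X\otimes X$. The homotopy groups of $W$ and of $W_{hC_2}$ are finite $2$-groups, so these spectra agree with their double duals. Hence
$$Q^q(X)^*\simeq(W^{**})^{hC_2}\simeq W^{hC_2},\qquad Q^s(X)^*\simeq(W_{hC_2})^{**}\simeq W_{hC_2}.$$
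The dual of the norm of $W^*$ is the norm of $W$. So the fiber $V$ of $Q^q(X)\to Q^s(X)$ satisfies $V^*\simeq W^{tC_2}\simeq X$. Its homotopy groups are $2$-power torsion with finite duals, hence finite, and $V\simeq X^*$.

A map $x\colon\bS\to X$ gives an equivariant map $x\otimes x\colon\bS\to W$, and so a class in $\pi_0W^{hC_2}$. Let $q(x)$ be the value of this class on $q$. The class $(x+y)\otimes(x+y)$ is the sum of $x\otimes x$, $y\otimes y$ and the transfer of $x\otimes y$, which gives a). The map $B(X,X)\to Q^q(X)$ is dual to $W^{hC_2}\to W$, which gives b). The Tate diagonal sends $x$ to the image of $x\otimes x$, which gives c).
\end{proof}

Write $e(t)=\exp(2\pi it)$. For a quadratic Poincar\'e object $(X,q)$ of dimension $0$ put $A=\pi_0X$ and
$$G(X,q)=|A|^{-1/2}\sum_{x\in A}e(q(x)).$$

\begin{lemma}
$G$ defines a homomorphism $L^q_0(\caF)\to\mathbb{C}^\times$.
\end{lemma}

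\begin{proof}
It turns sums into products. The bilinear form on $A$ is perfect. Let $Y\to X$ be a Lagrangian and $H\subset A$ the image of $\pi_0Y$. Then $q$ vanishes on $H$, and the exactness of $\pi_0Y\to\pi_0X\to\pi_0Y^*$ says that $H=H^\perp$. By a), the sum of $e(q(x))$ over a coset of $H$ other than $H$ is zero. So the whole sum is $|H|=|A|^{1/2}$, and $G(X,q)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad} i)]
Let $(X,q)$ have dimension $n\ge1$. Let $j$ be the least integer greater than $-n/2$ and $Y=\tau_{\ge j}X$. The spectra $Q^s(Y)$ and $Y^*$ have no homotopy above degree $-2j$ and $-j$ respectively. So $\pi_nQ^q(Y)=0$ by Lemma \ref{seg}, and we can do surgery on $Y$. The map $X/Y\to\Sigma^{-n}Y^*$ is the truncation $\tau_{\le j-1}X\to\tau_{\le-n-j}X$. For odd $n$ it is an equivalence. For $n=2k$ its fiber is $\Sigma^{-k}\pi_{-k}X$.

Let $n=2k\ge4$. For a finite abelian $2$-group $A$ the spectrum $(\Sigma^{-k}A)^*$ is concentrated in degree $k<n-1$. So by Lemma \ref{seg} the quadratic forms of dimension $n$ on $\Sigma^{-k}A$ agree with the symmetric ones. These are the $(-1)^k$-symmetric bilinear forms $A\times A\to\Z/2^\infty$. Thus we can do surgery on any isotropic subgroup $H$, which replaces $A$ by $H^\perp/H$.

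If $A$ has exponent $2^r$ with $r\ge2$, then $2^{r-1}A$ is isotropic. If $2A=0$, then the value of the form on $(x,x)$ is additive in $x$, so there is a nonzero isotropic element unless $|A|\le2$. Hence every class is zero or is represented by the unique perfect form on $\Z/2$. The latter class is nonzero, since $\sum_i\log_2|\pi_iX|$ is even whenever $X$ has a Lagrangian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad} ii)]
Let $M$ be a closed stably framed $n$-manifold with fundamental class $[M]\colon S^n\to\Sigma^\infty M_+$. The evaluations $X^M\to X$ at the points of $M$ assemble to a map
$$\Sigma^\infty M_+\otimes Q^q(X)\to Q^q(X^M).$$
There are compatible maps for $B$, $Q^s$ and $(-)^*$. For $q\in\pi_{-n}Q^q(X)$ let $q_M\in\pi_0Q^q(X^M)$ be the image of $[M]\otimes q$.

If $(X,q)$ is Poincar\'e, so is $(X^M,q_M)$ by Atiyah duality. A Lagrangian $Y\to X$ gives a Lagrangian $Y^M\to X^M$. A framed nullbordism $N$ of $M$ gives the Lagrangian $X^N\to X^M$. By the Pontryagin-Thom theorem, $G(X^M,q_M)$ therefore defines a homomorphism
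$$L^q_{-n}(\caF)\to\Hom(\pi_n\bS,\mathbb{C}^\times).$$
We show that its image contains $e\circ\psi$ for every $\psi\colon\pi_n\bS\to\Z/2^\infty$. The surjection of the Theorem is then obtained by composing with a retraction of $\mathbb{C}^\times$ onto its divisible subgroup $\Z/2^\infty$.

View $\psi$ as a map $\bS\to\Sigma^nI$. It is killed by some $2^r$, and $\Sigma^nI$ is $n$-truncated. So $\psi$ factors as
$$\bS\xrightarrow{a}Y\xrightarrow{\psi'}\Sigma^nI,\qquad Y=\tau_{\le n}(\bS/2^r)\in\caF .$$
Put $Z=\hom(Y,\Sigma^nI)$ and $X=Y\oplus Z$. The evaluation $Y\otimes Z\to\Sigma^nI$ defines the hyperbolic form $h\in\pi_{-n}Q^q(X)$. Let $\ell\colon X\to\Sigma^nI$ be $\psi'$ on $Y$ and evaluation at $a$ on $Z$, and set
$$q=h+\iota(\ell).$$
The norm of $\iota(\ell)$ is zero, so $(X,q)$ is a Poincar\'e object of dimension $-n$.

Write $\int_M\colon\pi_0(\Sigma^nI)^M\to\Z/2^\infty$ for evaluation on $[M]$, and let $a_M\in\pi_0Y^M$ be the constant class with value $a$. By b), c) and the naturality of $\iota$ we have, for $y\in\pi_0Y^M$ and $z\in\pi_0Z^M$,
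$$q_M(y,z)=\int_Mz(y+a_M)+\int_M\psi'(y).$$
The pairing $(y,z)\mapsto\int_Mz(y)$ is perfect. So the sum of $e(q_M(y,z))$ over $z$ vanishes unless $y=-a_M$, and
$$G(X^M,q_M)=e\Bigl(-\int_M\psi'(a_M)\Bigr).$$
The integral is the value of $\psi$ on the composition $S^n\to\Sigma^\infty M_+\to\bS$, which is the framed bordism class of $M$. Applying the construction to $-\psi$ finishes the proof.
\end{proof}

\end{document}
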